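\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{note}[theorem]{Note}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\db}{\bar\partial}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{\textbf{From the critical condition to a classification of the complex flux functions of the Grad-Shafranov Equations}\\[1ex]
\large\textsl{About the rigidity of complex equilibria in plane and axial symmetry}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In 2003 \textit{G. Lapenta} linked the Grad-Shafranov Equations (GSEs) to the cubic Non-Linear Schr\"odinger Equation (NLSE) through a complex flux function $\Psi=u+iv$. \textit{G.N. Throumoulopoulos et al.} objected to his choice of the free fields. In 2008 \textit{M. Romeo} obtained, for polynomial choices, the necessary critical condition $\nabla u\times\nabla v=\mathbf 0$. Here we determine all the solutions which satisfy it. For every locally Lipschitz choice, the condition holds if and only if $\Psi$ takes its values in a straight line, or is one-dimensional, or is radial. In particular, every localized solution admitted by Lapenta's choice is real up to a constant phase. We then drop the transformation functionals and assume only that the total pressure is real. In this case a $C^1$ weak solution has a poloidal field which is real or purely imaginary at each point, or it is current-free, or it belongs to two explicit families. Both regularity assumptions are sharp. We also solve the axisymmetric problem with real free fields, where the exceptional flux surfaces are cylinders, planes, paraboloids and spheres.
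\end{abstract}

\section{Introduction}

Astrophysical jets often show chains of knots, which have been modelled as magnetic islands in magnetohydrostatic equilibrium \cite{LK}. With a plane or axial symmetry, such an equilibrium is described by a flux function $\Psi$ which obeys the GSEs. Explicit localized solutions are rare, and so it is attractive to let $\Psi$ be complex and to borrow solitons from the NLSE.

This was the proposal of \textit{Lapenta} \cite{L}. \textit{Throumoulopoulos, Hizanidis and Tasso} \cite{THT} took the curl of his pressure gradient and showed that his particular solution violates the resulting constraint. Lapenta answered with simulations \cite{L2}, and \textit{Yoshino and Onda} \cite{YO} later computed soliton-like solutions of the real cubic equation. \textit{Romeo} \cite{R} extended the curl argument to polynomial transformations of the free fields and arrived at the \emph{critical condition}
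\begin{equation}\label{crit}
J:=u_xv_y-u_yv_x=0,\qquad \Psi=u+iv .
\end{equation}
He concluded that Lapenta's choice remains valid for suitable $u$ and $v$. These papers do not determine which solutions satisfy \eqref{crit}. They therefore leave open whether some other complex solution could describe the knots.

In this work we settle the question in three steps.
\begin{itemize}
\item Theorem \ref{T1} lists all the solutions which satisfy \eqref{crit}, for locally Lipschitz transformations. Corollary \ref{C1} shows that the same list is obtained if one asks only that $\re\Psi$ be an equilibrium.
\item Theorem \ref{T2} uses no transformation functionals and does not assume \eqref{crit}. It classifies the $C^1$ weak complex equilibria with real total pressure, in any domain and without boundary conditions.
\item Theorem \ref{T3} gives the corresponding classification in axial symmetry.
\end{itemize}

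Some ingredients have precedents. Functions $s$ for which $|\nabla s|$ and $\Delta s$ depend only on $s$ were classified by \textit{Levi-Civita} and \textit{Segre} \cite{Se}. Flatness of the image of rank-one maps is known for harmonic maps \cite{Sa} and for maps with tangential Laplacian \cite{AAK}; our Laplacian need not be tangential. \textit{Bishop and Taylor} \cite{BT} found the toroidal flux surfaces shared by several real equilibria, by a separation in powers of the radius like the one in Section 3.3. The function $\Phi$ below is an indefinite analogue of the Hopf differential (see \cite{CIKO}), and one step of its analysis uses a difference quotient argument in the manner of \textit{\v Sver\'ak} \cite{Sv}. Real analytic, real-valued equilibria in bounded simply connected domains were classified in \cite{EHSX}. Our results concern what is added to the real problem by letting $\Psi$ be complex.

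\section{From the GSEs to two problems for a complex flux function}

Throughout, $\Omega\subset\R^2$ is open and connected. We write $\zeta=x+iy$, $\partial=\frac12(\partial_x-i\partial_y)$, $\db=\frac12(\partial_x+i\partial_y)$ and $\{f,h\}=f_xh_y-f_yh_x$. For real $f,h$ one has $\{f,h\}=4\im(\partial f\,\overline{\partial h})$.

\subsection{Grad-Shafranov Equations set and its weak form}

Let $\mathbf B=\hat{\mathbf z}\times\nabla\Psi+B_z\hat{\mathbf z}$, let $p$ be the pressure, and put $G=\frac12B_z^2$. Force balance gives
\begin{equation}\label{GS}
\{\Psi,G\}=0,\qquad \Delta\Psi\,\nabla\Psi+\nabla\Pi=\mathbf 0,\qquad \Pi=p+G .
\end{equation}
We call $\Pi$ the total pressure. Since $\Delta\Psi\nabla\Psi=\operatorname{div}T(\Psi)$ with $T(\Psi)=\nabla\Psi\otimes\nabla\Psi-\frac12(\nabla\Psi\cdot\nabla\Psi)I$, the second equation has the weak form
\begin{equation}\label{weak}
\operatorname{div}T(\Psi)+\nabla\Pi=\mathbf 0 ,
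\end{equation}
which makes sense for $\Psi\in H^1_{\rm loc}$ and a distribution $\Pi$.

For real $f$ one has $(\operatorname{div}T(f))_1-i(\operatorname{div}T(f))_2=4\db\,(\partial f)^2$. Moreover $\re T(\Psi)=T(u)-T(v)$ and $\im T(\Psi)=\frac12(T(u+v)-T(u-v))$. So, \emph{if $\Pi$ is real}, \eqref{weak} is equivalent to the pair
\begin{gather}
\db\Phi=0,\qquad \Phi:=\partial u\,\partial v, \label{hopf}\\
2\db\big((\partial u)^2-(\partial v)^2\big)+\partial\Pi=0 . \label{real}
\end{gather}

\subsection{The choice of the free fields in the complex plane}

Let $K_1,K_2:\C\to\C$ be locally Lipschitz and put $k=K_1+K_2$. The choice
\begin{equation}\label{choice}
\nabla G=K_1(\Psi)\nabla\Psi,\qquad \nabla p=K_2(\Psi)\nabla\Psi
\end{equation}
leads from \eqref{GS} to
\begin{equation}\label{NLS}
\Delta\Psi+k(\Psi)=0 .
\end{equation}
We call a solution $\Psi\in C^2(\Omega,\C)$ of \eqref{NLS} \emph{coherent} if near each point there are complex $C^1$ functions $G,p$ which satisfy \eqref{choice}.

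In \cite{R}, $K_1$ and $K_2$ are polynomials in $\tau$ and $\bar\tau$, where $\tau\in\C$ is the argument. Lapenta's choice is $K_1=\alpha_0^2\tau$, $K_2=\alpha_0^2|\tau|^2\tau$ with $\alpha_0>0$. The alternative of \cite{THT} is $K_2=\alpha_0^2\tau^3$. We shall consider the hypothesis
\begin{itemize}
\item[(H)] there is no non-empty open set on which $K_1$ and $K_2$ are both holomorphic.
\end{itemize}
For polynomials, (H) says that $\bar\tau$ occurs in at least one of them.

\subsection{Three classical tools}

In the following statements $C$ is locally bounded and the domain is connected.
\begin{itemize}
\item[(UC)] If $f\in W^{2,2}_{\rm loc}$ is real or complex, $|\Delta f|\le C(|f|+|\nabla f|)$ a.e., and $f=0$ on a non-empty open set, then $f\equiv0$ \cite[\S17.2]{Ho}.
\item[(HW)] If $f\in C^2$ is vector-valued, satisfies the same inequality, $f\not\equiv0$ and $f(P)=0$, then $\nabla f\ne0$ in a punctured neighbourhood of $P$. This is the Hartman-Wintner theorem \cite{HW}, \cite[\S2.6]{Jo}.
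\item[(SP)] If $f\in C^1$ is complex and $|\db f|\le C|f|$, then $f\equiv0$ or its zeros are isolated. This follows from the similarity principle \cite{Ve}.
\end{itemize}

\section{Rigidity in the mathematical and physical frameworks}

\subsection{On the solutions of the critical condition: mathematical aspects}

We call $\Psi$ \emph{symmetric} if $X\Psi\equiv0$ in $\Omega$, where $X$ is a non-zero constant vector field or the generator of the rotations about a point. For a symmetric $\Psi$, equation \eqref{NLS} is locally an ordinary differential equation.

\begin{theorem}\label{T1}
Let $\Psi\in C^2(\Omega,\C)$ solve \eqref{NLS}, with $K_1,K_2$ locally Lipschitz. The following are equivalent:
\begin{itemize}
\item[(a)] $J\equiv0$ in $\Omega$;
\item[(b)] $\Psi(\Omega)$ lies in a straight line of $\C$, or $\Psi$ is symmetric.
\end{itemize}
They imply that $\Psi$ is coherent. Under {\rm(H)} they are equivalent to coherence.
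\end{theorem}

\begin{proof}
\emph{Coherence.} For smooth $K$,
\[
d\big(K(\Psi)\,d\Psi\big)=K_{\bar\tau}(\Psi)\,d\bar\Psi\wedge d\Psi=2iK_{\bar\tau}(\Psi)\,J\,dx\wedge dy ,
\]
which is the computation of \cite{R}. If $J\equiv0$, mollification of $K_j$ shows that the continuous forms $K_j(\Psi)d\Psi$ are closed. Hence they have local $C^1$ primitives.

Conversely, let $\Psi$ be coherent and $J(P)\neq0$. Then $\Psi$ is invertible near $P$, and $G\circ\Psi^{-1}$, $p\circ\Psi^{-1}$ have differentials $K_1d\tau$, $K_2d\tau$. These two functions are therefore holomorphic, and so are $K_1$ and $K_2$. This contradicts (H).

Clearly (b) implies (a). Assume (a), with $\Psi$ non-constant. Near a point where $\nabla\Psi\ne0$ we may suppose that $\nabla u\ne0$, after multiplying $\Psi$ by $i$ and changing $k$ accordingly. Then $v=f(u)$ with $f\in C^2$. By \eqref{NLS}, $\Delta u$ and $\Delta v$ are functions of $u$, and
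\begin{equation}\label{curv}
f''(u)\,|\nabla u|^2=\Delta v-f'(u)\Delta u .
\end{equation}

\emph{Case 1: $f''\neq0$ at some point of some such neighbourhood.} Near that point \eqref{curv} gives $|\nabla u|=q(u)$. Here $q>0$ is $C^1$, because $|\nabla u|$ is. The function $s=\int^u dt/q(t)$ satisfies $|\nabla s|=1$ and $\Delta s=\Delta u/q(u)-q'(u)$.

Thus $s$ is, up to a constant, the signed distance from one of its level curves, and the curvature $\Delta s$ of this curve is constant. The curve is a segment or a circular arc. Hence $W=X\Psi$ vanishes on an open set, for a translation or rotation field $X$.

Since $X$ commutes with $\Delta$, we have $|\Delta W|=|X(k\circ\Psi)|\le C|W|$ a.e.\ in $\Omega$. In particular $W\in W^{2,2}_{\rm loc}$, and (UC) gives $W\equiv0$.

\emph{Case 2: $f''\equiv0$ in all such neighbourhoods.} Then $\Psi$ maps a neighbourhood of each non-critical point into a line. We must show that the line cannot change across the critical set.

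Let $P$ be a critical point with $k(\Psi(P))\neq0$, and put $e=k(\Psi)/|k(\Psi)|$ on a small disc about $P$. Near a non-critical point, $\Delta\Psi$ is parallel to the local line, so $e$ is constant there. At a critical point $P'$ we have
\[
|e-e(P')|\le C|\Psi-\Psi(P')|=o(|\zeta-P'|).
\]
So $e$ has zero differential at every point of the disc and is constant. It follows that $\im(\bar e\,\nabla\Psi)=0$, and $\Psi$ maps the disc into a line.

Let $P$ be a critical point with $k(\Psi(P))=0$. Then $|\Delta(\Psi-\Psi(P))|\le C|\Psi-\Psi(P)|$, so $P$ is an isolated critical point by (HW). Such points form a closed discrete set $Z$. In particular, $\Psi$ is not constant on any open set.

The local line is therefore unique and locally constant on the connected set $\Omega\setminus Z$. By continuity it contains $\Psi(\Omega)$.
\end{proof}

Lapenta obtained his physical flux function by taking the real part of $\Psi$. One may therefore hope that $u$ satisfies the real equilibrium condition $\{u,\Delta u\}=0$ even if $\Psi$ is not coherent. The next result excludes this, and specializes Theorem \ref{T1} to the NLSE.

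\begin{corollary}\label{C1}
Let $k$ be real analytic on $\C$ and let $\Psi$ solve \eqref{NLS}.
\begin{enumerate}
\item Suppose that $\re k(\tau)$ is not a function of $\re\tau$ alone. Then $\{u,\Delta u\}\equiv0$ if and only if {\rm(b)} holds.
\item Let $k(\tau)=\big(g(|\tau|^2)+i\sigma(|\tau|^2)\big)\tau$ with $g,\sigma$ real-valued and analytic, and let $J\equiv0$. If $\sigma\not\equiv0$, then $\Psi$ is symmetric. If $\sigma\equiv0$ and $g\not\equiv0$, then $\Psi$ is symmetric or $\Psi=e^{i\theta}\psi$, with $\theta$ constant and $\psi$ real.
\item Take Lapenta's choice and $\Omega=\R^2$. Suppose that $\Psi(x,y)\to0$ as $x\to+\infty$ for each $y$. If $\Psi$ is coherent, or if $\{u,\Delta u\}\equiv0$, then
\[
\Psi=e^{i\theta}\psi,\qquad \psi\ \text{real},\qquad \Delta\psi+\alpha_0^2(1+\psi^2)\psi=0 .
\]
\end{enumerate}
\end{corollary}

\begin{proof}
1. By elliptic regularity $\Psi$ is smooth. With $h(u,v)=\re k(u+iv)$ we have $\{u,\Delta u\}=-h_v(u,v)J$. If this vanishes identically and $J\neq0$ somewhere, then $h_v$ vanishes on an open subset of $\C$. By analyticity $h_v\equiv0$, which is excluded. So $\{u,\Delta u\}\equiv0$ is equivalent to (a).

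2. Suppose that $\Psi$ is not symmetric. It is then non-constant and, after a constant change of phase, $\Psi=\psi+ic$ with $\psi$ real and $c\in\R$. The imaginary part of \eqref{NLS} reads
\[
c\,g(\psi^2+c^2)+\psi\,\sigma(\psi^2+c^2)=0 .
\]
This holds on an interval of values of $\psi$, hence for all real values. The odd part gives $\sigma\equiv0$. The even part gives $c=0$ unless $g\equiv0$.

3. By Theorem \ref{T1} and parts 1 and 2, we need only consider a symmetric $\Psi$. If it is radial, choose the phase so that $v=0$ at the centre. Then $v$ is a regular radial solution of a linear equation $\Delta v+Vv=0$ and vanishes at the centre, so $v\equiv0$.

If $\Psi=\gamma(n_1x+n_2y)$ with $|n|=1$, then $|\gamma'|^2+\alpha_0^2(|\gamma|^2+\frac12|\gamma|^4)$ is constant. For $n_1=0$ the decay gives $\Psi\equiv0$ at once. For $n_1\ne0$, both $\gamma$ and $\gamma''$ tend to zero at one end, hence so does $\gamma'$. The constant is then zero, and again $\Psi\equiv0$.
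\end{proof}

\begin{note}
The Lipschitz hypothesis cannot be replaced by any H\"older exponent below $1$. For $n\ge3$ let $\psi=(1-|\zeta|^2)_+^n$ and
\[
k(\tau)=4n\big(n|\tau|^{-1/n}-(n-1)|\tau|^{-2/n}\big)\tau\ \in\ C^{0,1-2/n}_{\rm loc}.
\]
Then $\Psi(\zeta)=\psi(\zeta)+i\psi(\zeta-3)$ solves \eqref{NLS} and satisfies (a), but not (b).
\end{note}

\begin{note}
Hypothesis (H) cannot be dropped. For holomorphic $K_1,K_2$, such as those of \cite{THT}, every solution is coherent. Let $\gamma$ be a local holomorphic solution of $\gamma''+k(\gamma)=0$ with $\gamma'\ne0$, and let $t\ne0$ be real. Then $\Psi=\gamma(x\cosh t+iy\sinh t)$ solves \eqref{NLS} and has $J=|\gamma'|^2\cosh t\sinh t\neq0$. So for this choice it is the curl condition, and not \eqref{crit} as stated in \cite{R}, which holds identically.
\end{note}

\subsection{On the reality of the total pressure: physical aspects}

In \cite{R} the reality of the free fields is imposed on the polynomial choice, and $v=\mathrm{const}$ is then deduced by requiring $\mathbf B$ itself to be real. We assume only that $\Pi$ is real. Neither \eqref{choice} nor the first equation of \eqref{GS} is used.

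\begin{theorem}\label{T2}
Let $\Psi\in C^1(\Omega,\C)$ satisfy \eqref{weak} with a real distribution $\Pi$. Then one of the following holds in the whole of $\Omega$:
\begin{itemize}
\item[(i)] $|\nabla u|\,|\nabla v|\equiv0$;
\item[(ii)] $\Delta\Psi=0$;
\item[(iii)] there are a real constant $c\neq0$ and a real, continuous, nowhere zero function $m$ such that
\begin{equation}\label{family}
\nabla u=m\nabla\varphi,\qquad \nabla v=\frac cm\nabla\varphi ,
\end{equation}
where $\varphi$ is a non-zero linear function of $(x,y)$, or $\varphi=\log|\zeta-\zeta_0|$ with $\zeta_0\notin\Omega$.
\end{itemize}
Conversely, every $C^1$ function of type {\rm(ii)} or {\rm(iii)} satisfies \eqref{weak} locally with a real $\Pi$.
\end{theorem}

Case (i) is the real problem. On $\{\nabla u\ne0\}$ the function $u$ is a real equilibrium with total pressure $\Pi$, and on $\{\nabla v\neq0\}$ the function $v$ is one with total pressure $-\Pi$.

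\begin{proof}
By \eqref{hopf}, $\Phi$ is holomorphic. If $\Phi\equiv0$, we have (i). Otherwise $\Omega'=\{\Phi\neq0\}$ is connected and its complement in $\Omega$ is discrete.

Near a point of $\Omega'$ choose a conformal coordinate $w=\xi+i\eta$ with $w'(\zeta)^2=\pm\Phi$. Either sign may be used. In Steps 1--4 the derivatives refer to $w$. Put $a=\partial u$, which is continuous and nowhere zero. The definition of $\Phi$ and equation \eqref{real} become
\begin{equation}\label{E}
\partial v=\pm\frac1a,\qquad 2\db E+\lambda\,\partial\Pi=0,\qquad E:=a^2-a^{-2},\quad \lambda:=\Big|\frac{d\zeta}{dw}\Big|^2 .
\end{equation}
Note that $J=0$ exactly where $a^2$ is real.

\emph{Step 1: $a$ is holomorphic where $a^2\notin\R$.} Let $\delta f=f(\cdot+h)-f$ and $a_h=a(\cdot+h)$. Then $\partial\,\delta u=\delta a$ and $\partial\,\delta v=\mp\delta a/(aa_h)$, so
\[
\{\delta u,\delta v\}=\mp4\,|\delta a|^2\,\frac{\im(aa_h)}{|aa_h|^2}.
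\]
Near a point where $a^2\notin\R$, and for small $h$, this has a fixed sign and modulus at least $c_0|\delta a|^2$, with $c_0>0$. For a cut-off function $\chi$ supported there,
\[
c_0\int\chi^2|\delta a|^2\le\Big|\int\chi^2\{\delta u,\delta v\}\Big|=\Big|\int\delta u\,\{\chi^2,\delta v\}\Big|\le C|h|\,\|\chi\,\delta a\|_{L^2}.
\]
Hence $a\in H^1$ near the point. Now $\db a=\frac14\Delta u$ and $a^{-2}\db a=\mp\frac14\Delta v$ are both real. Since $a^2\notin\R$, we get $\db a=0$.

\emph{Step 2: near a point where $a^2\in\R$, the pressure depends only on $\xi$.} Replacing $w$ by $iw$ if necessary, we may assume that $a$ is real at the point. Take an open rectangle $Q=I_1\times I_2$ about it on which $|\im a|<|\re a|$. Put $b=\im a=-\frac12u_\eta$ and $U=\{b\ne0\}\subset Q$. By Step 1, $a$ is holomorphic in $U$.

Let $b_\varepsilon=\operatorname{sgn}(b)(|b|-\varepsilon)_+$ and $\chi\in C_c^\infty(Q)$. The Lipschitz function $\chi^2b_\varepsilon$ has compact support in $U$. Testing $\Delta b=0$ with it gives
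\[
\int_{|b|>\varepsilon}\chi^2|\nabla b|^2\le4\int b^2|\nabla\chi|^2 .
\]
By the Cauchy-Riemann equations, it follows that $1_U\nabla a\in L^2_{\rm loc}(Q)$.

If $F$ is smooth on $\C\setminus\{0\}$, the locally Lipschitz functions $F(a)b_\varepsilon$ converge locally uniformly to $F(a)b$. By dominated convergence, their gradients converge in $L^2_{\rm loc}$ to $1_U\nabla(F(a)b)$. Therefore
\begin{equation}\label{trunc}
F(a)\,b\in H^1_{\rm loc}(Q),\qquad \nabla\big(F(a)b\big)=0\ \text{ a.e. in }Q\setminus U .
\end{equation}
This applies to $b$ and to $\im E=2(\re a)(1+|a|^{-4})\,b$.

Furthermore $\partial_\eta\re a=\frac12u_{\xi\eta}=-\partial_\xi b$. So $\partial_\eta a$ is in $L^2_{\rm loc}(Q)$ and vanishes a.e.\ outside $U$. By the chain rule, the same is true of $\partial_\eta\re E$. The imaginary part of the second equation in \eqref{E} is
\[
\tfrac12\lambda\,\Pi_\eta=\partial_\xi\im E+\partial_\eta\re E .
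\]
The right side is thus an $L^2_{\rm loc}$ function which vanishes a.e.\ outside $U$. It also vanishes in $U$, where $E$ is holomorphic. Hence $\Pi=\Pi(\xi)$ in $Q$.

\emph{Step 3: either $a$ is holomorphic in $Q$, or $a=a(\xi)$ is real.} Let $S\subset I_1$ be the support of the distribution $\Pi'$. Since $\nabla\Pi=0$ in $U$, we have $u_\eta=0$ on $S\times I_2$.

On $(I_1\setminus S)\times I_2$ the function $E$ is holomorphic. The map $\tau\mapsto\tau^2-\tau^{-2}$ has non-zero derivative where $|\im\tau|<|\re\tau|$, and $a$ is continuous. So $a$ is holomorphic there too. If $S=\emptyset$, this is the first alternative.

Suppose that $S\neq\emptyset$. Then $S$ has no isolated point. Otherwise Morera's theorem would make $a$, and hence $E$, holomorphic across the corresponding segment, and $\Pi'$ would vanish near that point.

For each $\xi\in S$ the function $u(\xi,\cdot)$ is constant. Taking difference quotients within $S$ shows that $u_\xi(\xi,\cdot)$ is constant as well. So $a$ is a real constant on each segment $\{\xi\}\times I_2$ with $\xi\in S$.

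Every component of $I_1\setminus S$ has an endpoint in $S$. By Schwarz reflection, $a$ is constant on the strip over that component. Thus $a=a(\xi)$ is real in $Q$.

\emph{Step 4: the shape of the flux lines when $S\neq\emptyset$.} Now \eqref{E} reads $2E'(\xi)+\lambda\,\Pi'(\xi)=0$. Differentiation in $\eta$ gives $\lambda_\eta\Pi'=0$, so $\lambda_\eta=0$ on $S\times I_2$. Since $\lambda$ is real analytic and $S$ has an accumulation point in $I_1$, we get $\lambda_\eta\equiv0$.

But $\log\lambda$ is harmonic, so it is affine in $\xi$. Hence $d\zeta/dw=Ce^{\kappa w}$ with $\kappa\in\R$. For $\kappa=0$, $\xi$ is affine in $(x,y)$. For $\kappa\ne0$, $\xi$ is affine in $\log|\zeta-\zeta_0|$ for some $\zeta_0$. In the original coordinate we therefore have, on an open set,
\begin{equation}\label{local}
\Phi=c\,(\partial\varphi)^2,\qquad \nabla u\parallel\nabla\varphi ,
\end{equation}
with $c\in\R\setminus\{0\}$ and $\varphi$ linear or logarithmic.

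\emph{Step 5: from local to global.} If the case $S\ne\emptyset$ never occurs, $\Psi$ is harmonic in $\Omega'$. The isolated singularities are removable, and (ii) holds.

Otherwise the interior of $\{J=0\}$ in $\Omega'$ is non-empty. By Steps 1 and 3, each point of $\Omega'$ has a connected neighbourhood in which either $J\equiv0$, or $\Psi$ is harmonic and $J$ is analytic. So this interior is also closed in $\Omega'$, and $J\equiv0$ in $\Omega$.

By the identity theorem, the first relation in \eqref{local} holds throughout $\Omega$. In the logarithmic case $\zeta_0\notin\Omega$, because $\Phi$ has no pole. In particular $\Phi$ has no zeros, and $J\equiv0$ means that $\partial v/\partial u$ is real.

Therefore $m=\partial u/\partial\varphi$ is continuous and has a real, non-zero square. By \eqref{local} it is real somewhere, so it is real everywhere. This gives \eqref{family}.

\emph{The converse.} In case (ii), take $\Pi$ constant. In case (iii), $\Phi=c(\partial\varphi)^2$ is holomorphic, and $m$ and $|\nabla\varphi|^2$ are locally functions of $\varphi$. Then \eqref{real} holds with $\Pi=\Pi(\varphi)$ defined by
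\[
\Pi'=-\tfrac12|\nabla\varphi|^2\,(m^2-c^2m^{-2})' . \qedhere
\]
\end{proof}

\begin{corollary}\label{C2}
Let $\Psi$ satisfy \eqref{weak} with $\Pi$ real. Then $|\nabla u||\nabla v|=0$ a.e.\ in each of the following cases:
\begin{enumerate}
\item $\Psi\in C^1(\Omega)$, and $u$ or $v$ has a local extremum;
\item $\Psi\in H^1_{\rm loc}(\R^2)$, and either $\nabla\Psi\in L^2(\R^2)$, or $\nabla\Psi$ is periodic in $y$ and square integrable on a period strip.
\end{enumerate}
If $\Psi$ is also real analytic, then $u$ or $v$ is constant.
\end{corollary}

\begin{proof}
1. In case (iii) neither $u$ nor $v$ has a critical point. In case (ii) a local extremum makes $u$ or $v$ constant.

2. By \eqref{hopf}, $\Phi$ is entire. It is integrable on the plane or on a period strip. The mean value property shows that it is bounded and tends to zero as $|x|\to\infty$, so $\Phi\equiv0$.

The last assertion holds because real analytic functions on $\Omega$ have no zero divisors.
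\end{proof}

Thus one magnetic island, anywhere in the domain, forces the poloidal field to be real or purely imaginary at every point.

\begin{note}
In Theorem \ref{T2}, $C^1$ cannot be weakened to Lipschitz. The function $\Psi=|x|(1+iy)$ has the same tensor $T$ as the harmonic function $x+ixy$, so it satisfies \eqref{weak} with $\Pi=0$. It is not harmonic, and $J=x$. So it is of none of the three types, and it violates the critical condition.
\end{note}

\begin{note}
Type (iii) occurs within the polynomial class of \cite{R}. With $r=|\zeta|>0$, the function $\Psi=r+i/r$ solves $\Delta\Psi+\frac14(\Psi-\bar\Psi)^2\Psi=0$, and its total pressure is real.
\end{note}

\subsection{On the axisymmetric equilibrium problem}

Let $x>0$ now be the distance from the axis and $y$ the coordinate along it. Let $\Omega\subset\{x>0\}$ and $G=\frac12(xB_{\rm tor})^2$, where $B_{\rm tor}$ is the toroidal field. The GSEs become
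\begin{equation}\label{axi}
\{\Psi,G\}=0,\qquad L\Psi\,\nabla\Psi+x^2\nabla p+\nabla G=\mathbf 0,\qquad L=\Delta-x^{-1}\partial_x .
\end{equation}
The linear and logarithmic functions are replaced by
\begin{equation}\label{models}
\varphi=c_1x^2+c_2y\quad\big((c_1,c_2)\ne(0,0)\big),\qquad\text{or}\qquad \varphi=\sqrt{x^2+(y-y_0)^2}.
\end{equation}
Their level surfaces are coaxial cylinders, parallel planes, translates of a paraboloid, or concentric spheres. Each of them satisfies $L\varphi=0$ and $|\nabla\varphi|^2=\alpha x^2+\beta>0$, with constants $\alpha,\beta$. We first prove a converse.

\begin{lemma}\label{L}
Let $s$ be real, with $Ls=0$, $\nabla s\neq0$ and $|\nabla s|^2=\alpha(s)x^2+\beta(s)$ on an open set. Then, on some non-empty open subset, $s$ is an affine function of one of the functions \eqref{models}.
\end{lemma}

\begin{proof}
The function $s$ is analytic. If $s_y\equiv0$, it is locally affine in $x^2$. Otherwise we use $s$ and $N=x^2$ as coordinates on a small rectangle where $s_y\ne0$. There $H=|\nabla s|^2=\alpha N+\beta$ is analytic, and so are $\alpha$ and $\beta$.

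Write $s_x=xW$ and $s_y=V$, so that
\[
V^2=H-NW^2,\qquad \partial_x=2x\partial_N+xW\partial_s,\qquad \partial_y=V\partial_s .
\]
The equation $Ls=0$ becomes $4NW_N+H_s=0$. Hence
\[
W=a(s)N+b(s)-\tfrac14\beta'\log N,\qquad \alpha'=-4a .
\]
The identity $s_{xy}=s_{yx}$, multiplied by $2V/x$, reads $2V^2W_s=2(V^2)_N+W(V^2)_s$. Substituting for $V^2$ and using $4NW_N=-H_s$, we obtain
\[
W^2=\alpha+WH_s-HW_s .
\]
The coefficient of $(\log N)^2$ gives $\beta'=0$. The coefficients of $N^2$, $N$ and $1$ then give
\begin{equation}\label{ode}
\alpha a'=-5a^2,\qquad \alpha b'+\beta a'=-6ab,\qquad \alpha=b^2+\beta b' .
\end{equation}

Suppose that $a\ne0$ on an interval. Then $\alpha\neq0$ there. Put $D=(\alpha/a)\,d/ds$, $t=\beta a/\alpha$ and $n=b-t$. From \eqref{ode},
\[
D\alpha=-4\alpha,\qquad Dt=-t,\qquad Db=5t-6b,\qquad Dn=-6n ,
\]
and $\alpha=b^2+t\,Db=n^2-4nt$. The operator $(D+12)(D+7)$ annihilates $n^2$ and $nt$, but multiplies $\alpha$ by $24$. This is a contradiction.

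So $a\equiv0$, the functions $\alpha,\beta$ are constant, and $\alpha b'=0$. If $b$ is constant, then $s_x=bx$ and $s_y^2=\beta$, which gives the first family in \eqref{models}.

Otherwise $\alpha=0$, $\beta>0$ and $b=\beta/(s-s_0)$. Then $(s-s_0)^2=\beta x^2+\mu(y)$. The relation $|\nabla s|^2=\beta$ gives $\mu'^2=4\beta\mu$, and $\mu'\neq0$ because $s_y\ne0$. Hence $\mu=\beta(y-y_0)^2$, which gives the second family.
\end{proof}

\begin{theorem}\label{T3}
Let $\Psi\in C^3(\Omega,\C)$ satisfy \eqref{axi} with real $p,G\in C^1(\Omega)$. Then one of the following holds in the whole of $\Omega$:
\begin{itemize}
\item[(i)] $|\nabla u||\nabla v|\equiv0$;
\item[(ii)] $L\Psi=0$;
\item[(iii)] \eqref{family} holds with a real constant $c\ne0$ and with $\varphi$ as in \eqref{models}.
\end{itemize}
Conversely, every $C^3$ function of type {\rm(ii)} or {\rm(iii)} satisfies \eqref{axi} with real $p,G$. If $u$ or $v$ has a local extremum, then {\rm(i)} holds.
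\end{theorem}

\begin{proof}
The imaginary part of the second equation in \eqref{axi} is
\begin{equation}\label{imaxi}
Lu\,\nabla v+Lv\,\nabla u=\mathbf 0 .
\end{equation}
Hence $\Phi=\partial u\,\partial v$ satisfies $4\db\Phi=(u_x\partial v+v_x\partial u)/x$, and so $|\db\Phi|\le|\Phi|/x$. Assume that (i) and (ii) both fail. By (SP), $\Omega'=\{\Phi\ne0\}$ is connected and dense. By \eqref{imaxi}, $J=0$ at every point of $\Omega'$ where $L\Psi\neq0$. Fix a small disc $\Omega_0\subset\Omega'$ on which $L\Psi\ne0$.

\emph{Step 1: the local form.} On a small open subset of $\Omega'$ where $J=0$, write $v=f(u)$ with $f'\ne0$. Then \eqref{imaxi} becomes $2f'Lu+f''|\nabla u|^2=0$. So $s=\int^u|f'|^{1/2}$ satisfies
\begin{equation}\label{s}
Ls=0,\qquad \Phi=\pm(\partial s)^2 .
\end{equation}
In particular, $\Phi$ is real analytic on such a set.

In $\Omega_0$ write $\Psi=\gamma(s)$. Then $L\Psi=\gamma''|\nabla s|^2$, so $\gamma'\gamma''\ne0$. By \eqref{axi} we have $\{\Psi,G\}=\{\Psi,p\}=0$, so $p$ and $G$ are locally functions of $s$, and
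\[
\gamma'\gamma''|\nabla s|^2+x^2p'(s)+G'(s)=0 .
\]
Lemma \ref{L} applies. With \eqref{s} it gives \eqref{local} on an open set, with $\varphi$ as in \eqref{models}.

\emph{Step 2: $J\equiv0$.} Let $P\in\Omega'$ be a limit of interior points of $\{J=0\}$. Then $\partial v/\partial u$ is real and non-zero at $P$. On a disc about $P$ choose a $C^2$ branch $\ell=\log(\pm\partial v/\partial u)$ such that $\theta=\im\ell$ vanishes at $P$ and $|\theta|<\pi$. On this disc, $J=0$ exactly where $\theta=0$.

On the open set $\{\theta\ne0\}$ we have $Lu=Lv=0$. There $4\db\,\partial u=(\partial u+\overline{\partial u})/x$, and the same holds for $v$. Consequently
\[
4\db\ell=\frac1x\Big(\frac{\overline{\partial v}}{\partial v}-\frac{\overline{\partial u}}{\partial u}\Big)=\frac{\overline{\partial u}}{x\,\partial u}\,\big(e^{-2i\theta}-1\big).
\]
Applying $\partial$ and taking imaginary parts gives $|\Delta\theta|\le C(|\theta|+|\nabla\theta|)$ on $\{\theta\ne0\}$, with $C$ locally bounded in the disc. On $\{\theta=0\}$ we have $\Delta\theta=0$ a.e., because $\theta\in C^2$.

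By (UC), $\theta\equiv0$ on the disc. So the interior of $\{J=0\}$ is closed in $\Omega'$. It contains $\Omega_0$, and hence $J\equiv0$.

\emph{Step 3: conclusion.} By Steps 1 and 2, $\Phi$ is real analytic in $\Omega'$. Therefore $\Phi=c(\partial\varphi)^2$ in $\Omega'$, and by continuity in $\Omega$. As in Step 5 of the proof of Theorem \ref{T2}, $m=\partial u/\partial\varphi$ is real, and \eqref{family} follows.

For the converse, take $p,G$ constant in case (ii). In case (iii), locally $\Psi=\gamma(\varphi)$ with $\gamma'=m+ic/m$, so $\gamma'^2=e+2ic$ with $e=m^2-c^2m^{-2}$. Thus
\[
L\Psi\,\nabla\Psi=\tfrac12(\alpha x^2+\beta)\nabla e ,
\]
and \eqref{axi} holds with $p=p_0-\frac12\alpha e$ and $G=G_0-\frac12\beta e$, where $p_0,G_0$ are real constants.

The last assertion follows as in Corollary \ref{C2}, by the strong maximum principle for $L$.
\end{proof}

\section{Comments}

The critical condition of \cite{R} leaves far less freedom than its form suggests. Together with \eqref{NLS}, it admits only solutions of a real scalar equation, placed along a line of $\C$, and solutions of ordinary differential equations. Lapenta's choice is therefore coherent on a non-empty set of solutions, as argued in \cite{R}. On the plane, however, its localized members are constant phase multiples of solutions of the real cubic equation studied in \cite{YO}, and taking real parts adds nothing. The objection of \cite{THT} to one solution thus extends to every localized solution of non-constant phase. If the NLSE has a gain or loss term $\sigma(|\Psi|^2)\not\equiv0$, only symmetric solutions satisfy the critical condition.

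If the free fields are real, no other choice of functionals can produce complex knots. In both geometries, a flux function with a magnetic island has a poloidal field which is real or purely imaginary at each point. Outside the current-free case, the critical condition is then a consequence of force balance alone.

We have not treated helical symmetry, and we do not know whether the $C^3$ hypothesis of Theorem \ref{T3} can be lowered to $C^1$ as in the plane.

\end{document}
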